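\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\bZ}{\overline{\mathbb{Z}}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}

\title[Artin representations from a single prime]
{Finite linear groups with small traces and a construction of Artin representations of $GL_n$ from a single prime}
\author{Claude}
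\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yamauchi attached an Artin representation to a cuspidal representation of $GL_n(\A_\Q)$ under five assumptions. For every $n$ and every number field we remove two of them, including the Rankin--Selberg estimate for the exterior powers. We require integrality only for the traces, and only on a set of places of density greater than $1-1/n^2$, which is sharp. When almost all traces are integral, we show that a mod $\ell$ representation for one prime, above a bound polynomial in $n$ and independent of the conductor, already produces the Artin representation. The traces then agree outside a set of places with counting function $O(x^{1-\delta})$, and all local factors agree unless a Dedekind zeta function has a real zero in $(\frac12,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne and Serre \cite{DS} constructed the Artin representation of a cusp form of weight one out of its mod $\ell$ representations. Kim and Yamauchi \cite[Theorem 1.1]{KY} extended the construction to a cuspidal representation $\pi$ of $GL_n(\A_\Q)$. They assume that the Hecke field is finite over $\Q$, that the Hecke polynomials have bounded denominators, that the Galois conjugates of $\pi$ exist, that mod $\ell$ representations exist for almost all $\ell$, and that every exterior power of every conjugate satisfies a Rankin--Selberg estimate. They derive the last assumption from the functoriality of the exterior powers, which they have for $n\le 4$. In this paper we show that the first and the last assumptions are unnecessary, and that the construction can be carried out with one prime $\ell$.

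To state the results, let $F$ be a number field, $G_F$ its absolute Galois group, and $\pi$ a cuspidal representation of $GL_n(\A_F)$. Cuspidal representations are always unitary, and ``almost all'' means all but finitely many. At a finite place $v$ of norm $q_v$ where $\pi$ is unramified, denote the Satake parameters by $\alpha_1(v),\dots,\alpha_n(v)$, and put
$$H_v(T)=\prod_{i=1}^n(1-\alpha_i(v)T),\qquad a_v=a_v(\pi)=\sum_{i=1}^n\alpha_i(v).$$
Let $\bZ\subset\bQ\subset\C$ be the ring of algebraic integers. If $\fL$ is a prime of $\bZ$ above $\ell$, we write $\bF_\ell=\bZ/\fL$. A \emph{mod $\fL$ representation} is a continuous semisimple representation $\brho:G_F\lra GL_n(\bF_\ell)$.

We say that $\pi$ \emph{corresponds} to an Artin representation $\rho:G_F\lra GL_n(\C)$ if $L(s,\pi_v)=L(s,\rho_v)$ at every finite place, and $\rho_v$ is the Langlands parameter of $\pi_v$ at every infinite place. Then $\rho$ is unramified wherever $\pi$ is, and $\det(I_n-\rho(\Frob_v)T)=H_v(T)$ at those places. For $F=\Q$ this includes the whole conclusion of \cite[Theorem 1.1]{KY}.

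We consider two assumptions:
\begin{enumerate}
\item[(G)] (Galois conjugates) Almost all $a_v$ are algebraic, and for each $\sigma\in{\rm Gal}(\bQ/\Q)$ there is a cuspidal representation ${}^\sigma\pi$ of $GL_n(\A_F)$ with $a_v({}^\sigma\pi)=\sigma(a_v)$ for almost all $v$.
\item[(I)] (Integrality of traces) There is an integer $M>0$ with $Ma_v\in\bZ$ for almost all $v$.
\end{enumerate}
Under (G), almost all $a_v$ lie in a number field $E$ (Lemma \ref{field}). We fix such a field and put $d=[E:\Q]$. The first theorem contains the theorem of Kim and Yamauchi.

\begin{thm}\label{many}
Let $\pi$ satisfy {\rm (G)} and the following conditions.
\begin{enumerate}[{\rm (a)}]
\item For some integer $M>0$, the set of $v$ with $Ma_v\in\bZ$ has upper Dirichlet density greater than $1-1/n^2$.
\item There is a finite set $S$ of places such that, for infinitely many $\ell$, there are a prime $\fL$ above $\ell$ and a mod $\fL$ representation $\brho_\ell$ with this property: for all $v\notin S$ with $v\nmid\ell$, $\brho_\ell$ is unramified at $v$, the coefficients of $H_v$ are algebraic and $\fL$-integral, and
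$$\det(I_n-\brho_\ell(\Frob_v)T)\equiv H_v(T)\bmod\fL.$$
\end{enumerate}
Then $\pi$ corresponds to an irreducible Artin representation.
\end{thm}

For every $n$, the theorem becomes false if density equal to $1-1/n^2$ is allowed in (a); see Section \ref{sharp}. Our main result replaces (b) by a single congruence.

\begin{thm}[Main Theorem]\label{one}
Let $\pi$ satisfy {\rm (G)} and {\rm (I)}. Let $\fL$ be a prime of $\bZ$ above $\ell$ such that $\lambda=\fL\cap\cO_E$ satisfies
\begin{equation}\label{threshold}
N\lambda>(2dnM)^{40d}.
\end{equation}
Suppose that there is a mod $\fL$ representation $\brho$ with $\tr\brho(\Frob_v)\equiv a_v\bmod\fL$ for almost all $v$. Let $K$ be the extension of $F$ cut out by the projectivization of $\brho$.
\begin{enumerate}[{\rm (1)}]
\item The representation $\brho$ is irreducible and its image has order prime to $\ell$, so it lifts to an irreducible Artin representation $\rho$. For some $\delta>0$, we have $\tr\rho(\Frob_v)=a_v$ for all but $O(x^{1-\delta})$ of the places with $q_v\le x$.
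\item The representation $\pi$ corresponds to $\rho$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $\zeta_K(s)$ has no zero in the real interval $(\frac12,1)$;
\item every ${}^\sigma\pi$ is tempered at almost all places;
\item the image of $\brho$ is solvable.
\end{enumerate}
\end{enumerate}
\end{thm}

The bound \eqref{threshold} does not depend on $F$, on the conductor, or on the infinity type. Its polynomial growth in $n$ is optimal up to the exponent, since part (1) can fail for $\ell=n+1$ (Section \ref{sharp}).

Condition (i) is a special case of the extended Riemann hypothesis, that all zeros of $\zeta_K$ in $0<\re s<1$ lie on $\re s=\frac12$. Recent preprints present proofs of that hypothesis for totally real and CM fields \cite[Theorem 1.1]{Liu} and for all number fields \cite[Theorem 1.1]{ERH}. We have not verified those proofs, and Theorems \ref{many} and \ref{one} do not depend on them. With the result of \cite{ERH}, condition (i) always holds, and the Main Theorem takes the following form.

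\begin{cor}
Grant that no Dedekind zeta function vanishes in $(\frac12,1)$. Let $\pi$ satisfy {\rm (G)} and {\rm (I)}, and let $\fL$ satisfy \eqref{threshold}. Then $\pi$ corresponds to an Artin representation if and only if almost all $a_v$ reduce to the Frobenius traces of a mod $\fL$ representation.
\end{cor}

For example, if the $a_v$ are rational integers, then (G) and (I) are automatic, and any one prime $\ell>(2n)^{40}$ will do. One expects (G) and (I) to suffice with no mod $\ell$ representation at all. We do not prove this.

The arguments of \cite{DS} and \cite{KY} bound the orders of the mod $\ell$ images by counting characteristic polynomials. In \cite{KY} this uses the structure theory of Larsen and Pink, and it is the reason why all exterior powers enter. For Theorem \ref{many} we count traces instead, by the device in Burnside's theorem on linear groups of finite exponent. Such a bound is useful when $\ell$ varies. For one prime we need two further ingredients. The first is Theorem \ref{lift}: a finite semisimple subgroup of $GL_n(\bF_\ell)$ whose traces are congruent to integers of $E$ of small mean square lifts to characteristic zero with traces in $E$. The second is that the congruence then forces the logarithm of
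$$\prod_{\sigma:E\to\C} \frac{L(s,{}^\sigma\pi\times{}^\sigma\widetilde\pi)}{L(s,{}^\sigma\rho\otimes{}^\sigma\widetilde\rho)}$$
to have nonnegative coefficients at almost all primes. Martin and Ramakrishnan \cite{MR} used a quotient of this kind, together with Landau's lemma, to compare $\pi$ and $\rho$ for $n=2$ when agreement at the degree one primes of a cyclic extension of prime degree is given.

In Section \ref{local} we prove a criterion for $\pi$ to correspond to $\rho$, which also determines the infinity type. Section \ref{RS} collects what we need from Rankin--Selberg theory, and Section \ref{groups} contains the group theory. Theorems \ref{many} and \ref{one} are proved in Sections \ref{secmany} and \ref{secone}. The examples showing sharpness are in Section \ref{sharp}.

\section{Local factors and infinity type}\label{local}

The local components of $\pi$ are unitary and generic. By \cite{T,V}, each is induced from square-integrable representations twisted by characters $|\det|^t$ with $|\re t|<\frac12$. In particular $L(s,\pi_v)$, like $L(s,\rho_v)$, has no zero or pole in $\re s\ge\frac12$.

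When $\gamma=0$, the next proposition is the argument of \cite[Th\'eor\`eme 4.6]{DS}; see also \cite{MR}, which we follow in Step 4. Other results allowing infinitely many exceptional places are in \cite{So,FPRS}.

\begin{prop}\label{match}
Let $\pi$ be a cuspidal representation of $GL_n(\A_F)$ and $\rho$ an Artin representation of $G_F$ of dimension $n$. Let $\gamma(v^j)\ge0$ be given for all finite $v$ and $j\ge1$, and suppose that for almost all $v$,
$$\Big|\sum_{i=1}^n\alpha_i(v)^j-\tr\rho(\Frob_v^j)\Big|\le\gamma(v^j)\qquad\text{for all }j\ge1.$$
Suppose that the series in
\begin{equation}\label{Z}
Z(s)=\exp\sum_v\sum_{j\ge1}\frac{\gamma(v^j)}{jq_v^{js}}
\end{equation}
converges for $\re s>\frac12$, and that $Z$ extends meromorphically to a neighborhood of the point $\frac12$. Then $\pi$ corresponds to $\rho$.
\end{prop}

\begin{proof}
Grouping the places above each rational prime $p$, write
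$$R(s)=\prod_{v<\infty}\frac{L(s,\pi_v)}{L(s,\rho_v)}=\prod_pR_p(p^{-s}),\qquad
R_\infty(s)=\prod_{v|\infty}\frac{L(s,\pi_v)}{L(s,\rho_v)}=\prod_{i=1}^{n[F:\Q]}\frac{\Gamma_\R(s+\mu_i)}{\Gamma_\R(s+\nu_i)}.$$
Here $R_p$ is a rational function with $R_p(0)=1$, $\nu_i\in\{0,1\}$, and we used $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. Put $h^\dagger(s)=\overline{h(1-\bar s)}$. This operation commutes with vertical translations. By \cite{GJ} and Brauer's theorem, $R$ is meromorphic on $\C$ and
\begin{equation}\label{FE}
R(s)=w\,Q^{s-1/2}g(s)R^\dagger(s),\qquad g=R_\infty^\dagger/R_\infty,
\end{equation}
with $|w|=1$ and $Q>0$. We have $|g(\frac12+it)|=1$. The numerator and the denominator of $R_\infty$ have equally many factors, so Stirling's formula gives $(g'/g)(s+it)=O(1/t)$ for bounded $s$. Hence $g(s+it)/g(\frac12+it)\to1$ as $t\to+\infty$, uniformly for bounded $s$.

Let $k\ge0$ be the order of the pole of $Z$ at $\frac12$. Choose $0<\delta<\frac14$ so that $Z$ is holomorphic and nonzero on $0<|s-\frac12|\le2\delta$. The product for $R$ converges absolutely for $x=\re s>\frac12$, and
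\begin{equation}\label{growth}
|R(s)|\ll Z(x)\ll(x-\tfrac12)^{-k}\qquad(\tfrac12<x\le1),
\end{equation}
uniformly in the imaginary part of $s$.

\emph{Step 1. On any segment of length $2\delta$ of the line $\re s=\frac12$, the function $R$ has at most $k^2$ poles, counted with multiplicity.}
Let the poles on the segment be $\frac12+it_a$, with orders $m_a$. By the Cauchy--Schwarz inequality, as $x\to\frac12^+$,
\begin{align*}
\sum_am_a\log|R(x+it_a)|&\le\sum_{v,j}\frac{\gamma(v^j)}{jq_v^{jx}}\Big|\sum_am_aq_v^{-ijt_a}\Big|+O(1)\\
&\le(\log Z(x))^{1/2}\Big(\sum_{a,b}m_am_b\log|Z(x+it_a-it_b)|\Big)^{1/2}+O(1).
\end{align*}
The terms with $a\ne b$ are bounded, by the choice of $\delta$. Divide by $\log\frac1{x-1/2}$ and pass to the limit. This gives $\sum m_a^2\le k(\sum m_a^2)^{1/2}$, so $\sum m_a\le k^2$.

\emph{Step 2. Limits of vertical translates.}
For a family $\xi=(\xi_p)$ of complex numbers of absolute value one, put $R_\xi(s)=\prod_pR_p(\xi_pp^{-s})$. By Kronecker's theorem there are $t_j\to+\infty$ with $p^{-it_j}\to\xi_p$ for every $p$. Then $f_j(s)=R(s+it_j)$ tends to $R_\xi(s)$ for $\re s>\frac12$.

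Let $D$ be the disc $|s-\frac12|<\delta$. By \eqref{FE} and \eqref{growth}, we have $|f_j(s)|\ll|\re s-\frac12|^{-k}$ on $D$, uniformly for large $j$. By Step 1 there is a monic polynomial $P_j$ of degree at most $k^2$, with roots in $D$, such that $P_jf_j$ is holomorphic on $D$. The subharmonic functions $\log|P_jf_j|$ are bounded above by a fixed integrable function, namely $-k\log|\re s-\frac12|$ plus a constant. By the mean value inequality, the $P_jf_j$ are locally uniformly bounded on $D$. By Montel's theorem we can pass to a subsequence along which $P_j$, $P_jf_j$ and $Q^{it_j}g(\frac12+it_j)$ all converge. It follows that $R_\xi$ extends meromorphically to $D$, and that
\begin{equation}\label{FExi}
R_\xi(s)=w_\xi\,Q^{s-1/2}R_\xi^\dagger(s),\qquad|w_\xi|=1.
\end{equation}

\emph{Step 3. We have $R_p=1$ for all $p$, and $R_\infty=1$.}
Fix $p$ and $z$ with $|z|=1$. Apply \eqref{FExi} to the family with $z$ at $p$ and $1$ elsewhere, and to the constant family $1$. Dividing, we see that $h(s)=R_p(zp^{-s})/R_p(p^{-s})$ is a constant multiple of $h^\dagger$. Since $h$ has no zero or pole in $\re s\ge\frac12$, it has none in $\C$. So the divisor of $R_p$ on $\C^\times$ is invariant under all rotations. It is finite, hence empty, and $R_p=1$.

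Now \eqref{FE} shows in the same way that $R_\infty$ has no zero or pole. Since $R_\infty(s+2)/R_\infty(s)=\prod_i(s+\mu_i)/(s+\nu_i)$, the multisets $\{\mu_i\}$ and $\{\nu_i\}$ are equal.

\emph{Step 4. Separation of the places.}
The hypotheses, and therefore Step 3, remain valid when $\pi$ and $\rho$ are twisted by a Hecke character $\psi$ of finite order. We can prescribe finitely many local components of $\psi$, provided they have finite order \cite[Chapter X]{AT}. Given $v|p$, take $\psi$ trivial at $v$, and so ramified at the other places above $p$ that the twisted $L$-factors there are $1$ \cite{JS2}. Then Step 3 gives $L(s,\pi_v)=L(s,\rho_v)$.

At an infinite place, an irreducible summand of the parameter of $\pi_v$ is of one of two kinds. It may be a character ${\rm sgn}^\epsilon|\cdot|^t$ of $\R^\times$, $\epsilon\in\{0,1\}$, with factor $\Gamma_\R(s+t+\epsilon)$. Otherwise it is a character $(z/|z|)^m|z|^{2t}$ of $\C^\times$, or is induced from one with $m\ne0$, and its factor is $\Gamma_\C(s+t+|m|/2)$. Since $|\re t|<\frac12$ and all $\mu_i\in\{0,1\}$, we must have $t=0$ and $m=0$. So the parameter is trivial at each complex place, and is a sum of copies of $1$ and ${\rm sgn}$ at each real place.

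For $v$ real, let $e_v$ be the multiplicity of ${\rm sgn}$ in the parameter of $\pi_v$ minus its multiplicity in $\rho_v$. Step 3 gives $\sum e_v=0$. A twist by a character which is nontrivial at just one real place $v$ changes only the sign of $e_v$. Hence each $e_v$ is zero.
\end{proof}

\section{Consequences of the Rankin--Selberg method}\label{RS}

We first show that the finiteness of the field of traces need not be assumed.

\begin{lem}\label{field}
If $\pi$ satisfies {\rm (G)}, then almost all $a_v$ lie in one number field.
\end{lem}

\begin{proof}
We may suppose that infinitely many $a_v$ are nonzero. Up to twists by $|\det|^{it}$, $t\in\R$, there are countably many cuspidal representations $\pi_0$ of $GL_n(\A_F)$, because $L^2(\R_{>0}GL_n(F)\backslash GL_n(\A_F))$ is separable. If $a_v(\pi_0)\ne0$, then $q_v^{-it}a_v(\pi_0)$ is algebraic for only countably many $t$. So the ${}^\sigma\pi$ form a countable set. Therefore ${\rm Gal}(\bQ/\Q)$ is a countable union of closed sets of the form
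$$\{\sigma\ |\ \sigma(a_v)=a_v(\pi')\text{ for all }v\notin S\},$$
with $\pi'$ cuspidal and $S$ finite. By Baire's theorem one of them has an interior point. It is a coset of the subgroup fixing all $a_v$ with $v\notin S$, so that subgroup is open.
\end{proof}

Let $S$ be a finite set containing the infinite places and the places where $\pi$ ramifies. By \cite{JS} and \cite[Appendice]{MW}, the series
\begin{equation}\label{logRS}
\log L^S(s,\pi\times\widetilde\pi)=\sum_{v\notin S}\sum_{j\ge1}\frac{|\alpha_1(v)^j+\cdots+\alpha_n(v)^j|^2}{jq_v^{js}}
\end{equation}
converges for $\re s>1$, and $L^S(s,\pi\times\widetilde\pi)$ is holomorphic in $\re s>0$ apart from a simple pole at $s=1$.

For $x\in\bQ$, let $\|x\|$ be the largest absolute value of a conjugate of $x$. Assume (G). For each of the $d$ embeddings $\sigma:E\to\C$, fix an extension to $\bQ$ and a representation ${}^\sigma\pi$. Apply \eqref{logRS} to each ${}^\sigma\pi$ and keep the terms with $j=1$. For $S$ large enough, we obtain
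\begin{equation}\label{mean}
\sum_{v\notin S}\frac{\|a_v\|^2}{q_v^s}\le d\log\frac1{s-1}+O(1)\qquad\text{as }s\to1^+.
\end{equation}

\begin{prop}\label{tight}
Suppose that $\pi$ satisfies {\rm (G)} and condition {\rm (a)} of Theorem \ref{many}. Then there are a finite set $Y\subset E$ and $0<\eta<1/n^2$ such that $\{v\ |\ a_v\in Y\}$ has upper Dirichlet density at least $1-\eta$.
\end{prop}

\begin{proof}
By \eqref{mean}, the places with $\|a_v\|>c$ have upper density at most $d/c^2$. Take $Y=\{x\in M^{-1}\cO_E\ |\ \|x\|\le c\}$ with $c$ large.
\end{proof}

\section{Subgroups of $GL_n(\bF_\ell)$ with small traces}\label{groups}

Fix a prime $\fL$ of $\bZ$ above $\ell>n$. A finite subgroup $G\subset GL_n(\bF_\ell)$ is \emph{semisimple} if $\bF_\ell^{\,n}$ is a semisimple $G$-module. Its linear span is then a product of matrix algebras, on which $\tr$ is the sum of the matrix traces with multiplicities between $1$ and $n$. As $\ell>n$,
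\begin{equation}\label{nondeg}
\text{the form $\tr(xy)$ is nondegenerate on the span of $G$.}
\end{equation}
If $\ell\nmid|G|$, there is a faithful representation $G\lra GL_n(\C)$ in which the eigenvalues of each element reduce modulo $\fL$ to its eigenvalues on $\bF_\ell^{\,n}$. It is irreducible exactly when $\bF_\ell^{\,n}$ is \cite[\S15.5]{Se1}. We call it the \emph{lift} of $G$.

\begin{prop}\label{burnside}
Let $G\subset GL_n(\bF_\ell)$ be finite and semisimple, and let $0\le\eta<1/n^2$. If at least $(1-\eta)|G|$ elements of $G$ have trace in a set of cardinality $N$, then
$$|G|\le\frac{N^{n^2}}{1-n^2\eta}.$$
\end{prop}

\begin{proof}
Choose a basis $g_1,\dots,g_t\in G$ of the span of $G$, so that $t\le n^2$. By \eqref{nondeg}, the map $g\mapsto(\tr(gg_i))_i$ is injective. For at least $(1-t\eta)|G|$ elements $g$, all $t$ coordinates lie in the given set.
\end{proof}

The rest of this section proves the following theorem.

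\begin{thm}\label{lift}
Let $E\subset\bQ$ be a number field of degree $d$, let $M$ be a positive integer, and suppose that $\lambda=\fL\cap\cO_E$ satisfies \eqref{threshold}. Let $G\subset GL_n(\bF_\ell)$ be finite and semisimple. Suppose that there is a function $b:G\lra\cO_E$ with
$$b(g)\equiv M\tr g\bmod\fL\quad(g\in G),\qquad\frac1{|G|}\sum_{g\in G}\|b(g)\|^2\le dM^2.$$
Then $\ell\nmid|G|$, and the character of the lift of $G$ takes values in $\cO_E$.
\end{thm}

We need three lemmas. Let $w$ be a function from a finite group $G$ to a field. Its \emph{translates} are the functions $w_g(h)=w(hg)$, and its \emph{rank} is the dimension of their span. This is the rank of the matrix $(w(hg))_{h,g}$, so it is unchanged by field extension and does not increase under reduction modulo a prime. The \emph{density} of a subset of $G$ is its cardinality divided by $|G|$. We write $\nu(w)$ for the density of the support of $w$. The first lemma is a standard uncertainty principle.

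\begin{lem}\label{uncertainty}
Let $w$ have rank at most $r$.
\begin{enumerate}[{\rm (1)}]
\item If $w\ne0$, then $\nu(w)\ge1/r$.
\item If $w$ is complex valued, then $\max|w|^2\le\frac r{|G|}\sum_g|w(g)|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose a basis of the span consisting of translates. Their supports cover the support of every translate, hence all of $G$. For (2), let $\phi_i$ be an orthonormal basis of the span for the uniform probability measure. The function $\sum_i|\phi_i|^2$ does not depend on the basis. It is therefore invariant under translation, so it is constant and equal to the rank. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The second lemma is a self-correction statement in the spirit of \cite{BLR}.

\begin{lem}\label{stable}
Let $r\ge1$ and $0<\epsilon\le\frac1{12}(r+1)^{-4}$. Let $b$ be a function from $G$ to a field. Suppose that there is a space $W_0$ of functions, of dimension at most $r$, such that each translate of $b$ agrees with an element of $W_0$ outside a set of density at most $\epsilon$. Then there is a function $f$ to the same field, of rank at most $r$, with $\nu(b-f)<1/(2r)$.
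\end{lem}

\begin{proof}
Put $\eta=2(r+1)^2\epsilon$. Then $3r\eta<1/(2r)$. We claim that if $w$ is a linear combination of at most $r+1$ translates of $b$, then
\begin{equation}\label{gap}
\nu(w)\le1/(2r)\quad\Longrightarrow\quad\nu(w)\le\eta.
\end{equation}
Assume $\nu(w)\le1/(2r)$. The supports of $r$ translates of $w$ cover at most half of $G$. By averaging over translations, we can successively choose translates $w^0,\dots,w^r$ of $w$ such that, for each $i$, the set where $w^i\ne0$ and $w^0=\cdots=w^{i-1}=0$ has density at least $\nu(w)/2$. Outside a set $B$ of density at most $(r+1)^2\epsilon=\eta/2$, all the $w^i$ agree with elements of $W_0$. If $\nu(w)>\eta$, their restrictions to $G\setminus B$ are linearly independent by triangularity. This contradicts $\dim W_0\le r$ and proves \eqref{gap}.

Choose a maximal family $e_1,\dots,e_t$ of translates of $b$ all of whose nontrivial linear combinations have $\nu>1/(2r)$. Any $r+1$ translates have a nontrivial combination with $\nu\le(r+1)\epsilon$, so $t\le r$. By maximality and \eqref{gap}, each translate of $b$ agrees with a combination of the $e_i$ outside a set of density at most $\eta$. Write $e=(e_1,\dots,e_t)$ as a row vector. We obtain a column vector $c$, and for each $g\in G$ a $t\times t$ matrix $A(g)$, such that
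$$b(h)=e(h)c,\qquad e(hg)=e(h)A(g)$$
for $h$ outside sets of density at most $\eta$ and $t\eta$ respectively.

For fixed $g,g'$ it follows that $e(h)\big(A(gg')-A(g)A(g')\big)=0$ outside a set of density at most $3t\eta<1/(2r)$. By the choice of the $e_i$, we get $A(gg')=A(g)A(g')$. Also, for each $g$, we have $b(hg)=e(h)A(g)c$ for $h$ outside a set of density at most $(t+1)\eta$. So for some $h=h_0$, this identity holds for all $g$ outside a set of density at most $(t+1)\eta<1/(2r)$. Take $f(x)=e(h_0)A(h_0^{-1}x)c$. It has rank at most $t$ because $A$ is multiplicative.
\end{proof}

The third lemma uses the recovery of a rational function on a cyclic group from its higher autocorrelations, an idea of Gr\"unbaum and Moore \cite{GM}.

\begin{lem}\label{auto}
Let $E'/E$ be an abelian extension of number fields with group $\Delta$. Let $y\in E'$ and $z:\Delta\lra\Q$. Suppose that
\begin{equation}\label{moments}
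\sum_{\tau\in\Delta}\prod_{i=1}^j\tau\tau_i(y)=\sum_{\tau\in\Delta}\prod_{i=1}^jz(\tau\tau_i)
\end{equation}
for all $j\le7$ and $\tau_1,\dots,\tau_j\in\Delta$. Then $z$ is constant.
\end{lem}

\begin{proof}
For a character $\theta$ of $\Delta$, put $\hat y(\theta)=\sum_\tau\theta(\tau)\tau(y)$ and $\hat z(\theta)=\sum_\tau\theta(\tau)z(\tau)$. Multiply \eqref{moments} by $\prod_i\theta_i(\tau_i)$ and sum over the $\tau_i$. This gives $\prod_i\hat y(\theta_i)=\prod_i\hat z(\theta_i)$ whenever $j\le7$ and $\theta_1\cdots\theta_j=1$.

Suppose that $\hat z(\theta)\ne0$ for some $\theta$ of order $c>1$. For $t\in(\Z/c\Z)^\times$, the number $\hat z(\theta^t)$ is a conjugate of $\hat z(\theta)$, so we may put $\kappa(t)=\hat y(\theta^t)/\hat z(\theta^t)$. Then
$$\kappa(t_1)\cdots\kappa(t_j)=1\qquad\text{if }j\le7\text{ and }t_1+\cdots+t_j=0.$$
In particular $\kappa(-t)=\kappa(t)^{-1}$. By the Chinese remainder theorem, $a\in\Z/c\Z$ is a sum of two units unless $c$ is even and $a$ is odd, and in that case it is a sum of three. Write $a=\sum t_i$ with at most three units, and put $\kappa'(a)=\prod\kappa(t_i)$. The relations with $j\le6$ show that $\kappa'$ is well defined, extends $\kappa$, and has $\kappa'(0)=1$. Those with $j\le7$ give $\kappa'(a+1)=\kappa'(a)\kappa(1)$. Hence $\kappa(t)=\omega^t$, where $\omega^c=1$.

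Consequently
$$y'=\sum_{t\in(\Z/c\Z)^\times}\hat y(\theta^t)={\rm Tr}_{\Q(\mu_c)/\Q}\big(\omega\hat z(\theta)\big)$$
is rational. On the other hand, $y'$ is a combination of the $\tau(y)$ with the integer coefficients $\sum_t\theta(\tau)^t$. So for every $\tau\in\Delta$,
$$y'=\tau(y')=\sum_t\theta(\tau)^{-t}\hat y(\theta^t).$$
Multiplying by $\theta(\tau)$ and averaging over $\tau$ gives $0=\hat y(\theta)=\omega\hat z(\theta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Put
$$U=2dnM,\qquad r=2dn^2,\qquad\Lambda=(N\lambda)^{1/d}.$$
Then $\ell\ge\Lambda>U^{40}$ and $r+1\le U^2$. Taking norms to $\Q$, we see that for any finite extension $E'$ of $E$,
\begin{equation}\label{liouville}
0\ne x\in\lambda\cO_{E'}\quad\Longrightarrow\quad\|x\|\ge\Lambda.
\end{equation}

\emph{Step 1. The function $b$ is close to a function of rank at most $r$.}
Let $C=\lfloor\Lambda^{1/2}\rfloor$. The function $\tr$ has rank at most $n^2$. So the reductions of the translates of $b$ span an $\cO_E/\lambda$-space with at most $\Lambda^{dn^2}<(C+1)^r$ elements. By the pigeonhole principle, any $r$ of them satisfy a nontrivial relation with coefficients in $\Z\cap[-C,C]$. Choose a maximal family $b_{g_1},\dots,b_{g_t}$ whose reductions satisfy no such relation. Then $t<r$, and for every $g$ there is a function
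$$w=c_0b_g+c_1b_{g_1}+\cdots+c_tb_{g_t},\qquad c_i\in\Z\cap[-C,C],\quad c_0\ne0,$$
with values in $\lambda$. The mean of $\|w\|^2$ is at most $r^2C^2dM^2$. By \eqref{liouville},
$$\nu(w)\le\frac{r^2dM^2}\Lambda<U^{-34}<\frac1{12(r+1)^4}.$$
Apply Lemma \ref{stable}, with $W_0$ the $E$-span of the $b_{g_i}$. We obtain $f:G\lra E$ of rank at most $r$ with $\nu(b-f)<1/(2r)$.

\emph{Step 2. For every $g\in G$ we have}
\begin{equation}\label{f}
f(g)\in\cO_E,\qquad f(g)\equiv M\tr g\bmod\fL,\qquad\|f(g)\|\le U.
\end{equation}
Suppose that a value of $f$ is not integral at a prime $\mathfrak p$ of $E$. Divide $f$ by a value of least valuation and reduce modulo $\mathfrak p$. The result is nonzero, has rank at most $r$, and vanishes wherever $f=b$. This contradicts Lemma \ref{uncertainty}(1). Next, the function $(f\bmod\fL)-M\tr$ has rank at most $r+n^2\le2r$ and vanishes wherever $f=b$. By the same lemma it is zero. Finally, let $\sigma$ be an embedding of $E$ and $B=\max|\sigma f|$. Lemma \ref{uncertainty}(2) gives $B^2\le r\big(dM^2+B^2/(2r)\big)$. Hence $B^2\le2rdM^2=U^2$.

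\emph{Step 3. The order of $G$ is prime to $\ell$.}
Let $W$ be the $E$-span of the translates of $f$. Each eigenvalue of an element of $G$ on $W$ has degree at most $r$ over $E$. Since $(\ell-1)/d>r$, an element $g$ with $g^\ell=1$ acts trivially on $W$. By \eqref{f} and $\ell>M$, we get $\tr(h(g-1))=0$ for all $h\in G$. So $g=1$ by \eqref{nondeg}.

Let $\chi$ be the character of the lift of $G$. It remains to prove that $f=M\chi$.

\emph{Step 4. Fourier coefficients on a cyclic subgroup.}
Fix $g\in G$, of order $N$, and write
$$f(g^j)=\sum_{\zeta\in\mu_N}w_\zeta\zeta^j,\qquad M\chi(g^j)=\sum_{\zeta\in\mu_N}u_\zeta\zeta^j\qquad(j\in\Z).$$
The $u_\zeta$ are integers in $[0,Mn]$. Since $w_\zeta=\frac1N\sum_{j\bmod N}f(g^j)\zeta^{-j}$ and $\ell\nmid N$, it follows from \eqref{f} that
$$w_\zeta\in E(\zeta),\qquad\|w_\zeta\|\le U,\qquad w_\zeta\equiv u_\zeta\bmod\fL,\qquad\tau(w_\zeta)=w_{\tau(\zeta)}\quad(\tau\in{\rm Gal}(\bQ/E)).$$
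Suppose that $w_\zeta\ne u_\zeta$ for some $\zeta$, and choose such a $\zeta$ whose order $m$ is largest. As $Mn<\ell$, the congruence forces $w_\zeta\ne0$. So $\zeta$ is an eigenvalue of $g$ on $W$, and $\Delta={\rm Gal}(E(\zeta)/E)$ has order at most $r$. Thus Euler's function satisfies $\varphi(m)\le rd\le U^2/2$, and $m\le2\varphi(m)^2\le U^4/2$.

We claim that $y=mw_\zeta$ is an algebraic integer. Let $\Xi$ be the set of elements of $\mu_N$ of order at most $m$. By the choice of $m$,
$$\sum_{\xi\in\Xi}w_\xi\xi^j=f(g^j)-\sum_{\xi\notin\Xi}u_\xi\xi^j\in\bZ\qquad\text{for all }j.$$
Combine these relations using the coefficients of $P(T)=\prod_{\xi\in\Xi,\,\xi\ne\zeta}(T-\xi)$. This gives $P(\zeta)w_\zeta\in\bZ$. The factors of $P(\zeta)$ with $\xi\in\mu_m$ have product $m\zeta^{-1}$. A factor $\zeta-\xi$ is a unit unless $\xi/\zeta$ has prime power order. In that case the orders of $\xi$ and $\zeta$ differ by a power of one prime, and then $\xi\in\mu_m$, since the order of $\xi$ is at most $m$. So $P(\zeta)$ is $m$ times a unit, which proves the claim.

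\emph{Step 5. Conclusion.}
For $\tau\in\Delta$, put $z(\tau)=mu_{\tau(\zeta)}\in\Z$. Then
$$\tau(y)\equiv z(\tau)\bmod\fL,\qquad\|y\|\le U^5/2,\qquad|z(\tau)|\le U^5/2.$$
For $j\le7$, the two sides of \eqref{moments} lie in $\cO_E$ and are congruent modulo $\lambda$. Their difference $x$ satisfies $\|x\|\le rU^{35}<\Lambda$, so they are equal by \eqref{liouville}. By Lemma \ref{auto}, $z$ is a constant integer. All conjugates of $y-z$ over $E$ therefore lie in $\fL$. In other words, $y-z$ lies in every prime of $E(\zeta)$ above $\lambda$. Since $\ell\nmid m$, the prime $\lambda$ is unramified in $E(\zeta)$, so $y-z\in\lambda\cO_{E(\zeta)}$. But $\|y-z\|\le U^5<\Lambda$. Hence $y=z$, that is, $w_\zeta=u_\zeta$. This contradiction shows that $f=M\chi$.
\end{proof}

\section{Artin representations from infinitely many primes}\label{secmany}

We prove Theorem \ref{many}. Take $Y$ and $\eta$ from Proposition \ref{tight}. Let $\ell>n$ run over the primes in (b), and let $G_\ell$ be the image of $\brho_\ell$. By the Chebotarev density theorem, at least $(1-\eta)|G_\ell|$ elements of $G_\ell$ have as trace the reduction of an element of $Y$. Proposition \ref{burnside} gives
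$$|G_\ell|\le A:=\frac{|Y|^{n^2}}{1-n^2\eta}.$$

From here we follow \cite[\S8]{DS} and \cite[\S6]{KY}; see also \cite{Kh}. For $\ell>A$, the lift of $G_\ell$ gives an Artin representation $\rho_\ell$. The polynomials $\det(I_n-\rho_\ell(g)T)$ belong to the finite set $\mathcal P$ of products $\prod_{i=1}^n(1-\zeta_iT)$, where the $\zeta_i$ are roots of unity of order at most $A$. Fix $v\notin S$. Some member of $\mathcal P$ is congruent to $H_v$ modulo primes of infinitely many residue characteristics, and is therefore equal to $H_v$. So $H_v\in\mathcal P$ for all $v\notin S$.

Now fix $\ell>A$ in (b), so large that the members of $\mathcal P$ are distinct modulo $\fL$, and put $\rho=\rho_\ell$. Then $\det(I_n-\rho(\Frob_v)T)=H_v(T)$ for all $v\notin S$ with $v\nmid\ell$. By Proposition \ref{match} with $\gamma=0$, $\pi$ corresponds to $\rho$. Finally, $L(s,\rho\otimes\widetilde\rho)$ agrees with $L(s,\pi\times\widetilde\pi)$ at almost all places, so its pole at $s=1$ is simple. Hence $\rho$ is irreducible. \qed

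\section{Artin representations from one prime}\label{secone}

We prove Theorem \ref{one}. Throughout, $\sigma$ runs over the embeddings of $E$, and for the inclusion we take ${}^\sigma\pi=\pi$. Let $S$ be a finite set containing the infinite places, such that outside $S$ the representations $\brho$ and ${}^\sigma\pi$ are unramified and
$$Ma_v\in\cO_E,\qquad a_v({}^\sigma\pi)=\sigma(a_v),\qquad\tr\brho(\Frob_v)\equiv a_v\bmod\fL.$$
Let $G$ be the image of $\brho$.

\begin{lem}
The order of $G$ is prime to $\ell$, and the character $\chi$ of its lift takes values in $\cO_E$.
\end{lem}

\begin{proof}
For $g\in G$, consider the places $v\notin S$ with $\brho(\Frob_v)$ conjugate to $g$. Choose one for which $\|Ma_v\|$ is least, and put $b(g)=Ma_v$. The minimum exists, because $\cO_E$ has finitely many elements with $\|x\|$ below a given bound. By the Chebotarev density theorem and \eqref{mean},
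$$\frac1{|G|}\sum_g\|b(g)\|^2\le\limsup_{s\to1^+}\frac{\sum_{v\notin S}\|Ma_v\|^2q_v^{-s}}{\log\frac1{s-1}}\le dM^2.$$
So Theorem \ref{lift} applies.
\end{proof}

Let $\rho$ and ${}^\sigma\rho$ be the Artin representations with characters $\chi$ and $\sigma\circ\chi$. For $v\notin S$, let $a_\sigma(v^j)$ be the $j$-th power sum of the Satake parameters of ${}^\sigma\pi$, and let $\chi_\sigma(v^j)=\sigma(\chi(\Frob_v^j))$. Put
$$X=\{v\notin S\ |\ a_v\ne\chi(\Frob_v)\}.$$
Define $\gamma(v^j)=0$ for $v\in S$, and for $v\notin S$ define
$$\gamma(v^j)=\sum_\sigma\big(|a_\sigma(v^j)|^2-|\chi_\sigma(v^j)|^2\big)+\begin{cases}0,&j=1,\\4dn^2,&j\ge2.\end{cases}$$

\begin{lem}\label{positive}
For all $v\notin S$, $j\ge1$ and $\sigma$, we have $\gamma(v^j)\ge|a_\sigma(v^j)-\chi_\sigma(v^j)|$. Moreover $\gamma(v^j)\ge1$ if $j\ge2$ or $v\in X$, while $\gamma(v)=0$ if $v\notin X$.
\end{lem}

\begin{proof}
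We have $|\chi_\sigma(v^j)|\le n$. So for $j\ge2$,
$$\gamma(v^j)\ge|a_\sigma(v^j)|^2+3dn^2\ge|a_\sigma(v^j)|+n.$$
If $j=1$ and $v\notin X$, then $a_\sigma(v)=\chi_\sigma(v)$ for all $\sigma$. If $v\in X$, then $M(a_v-\chi(\Frob_v))$ is a nonzero element of $\lambda$, and \eqref{liouville} gives
\begin{equation}\label{large}
\|a_v\|>(2dnM)^{40}M^{-1}-n.
\end{equation}
Hence $\gamma(v)\ge\|a_v\|^2-dn^2\ge\|a_v\|+n$.
\end{proof}

Form $Z(s)$ from these coefficients as in \eqref{Z}, and let $\beta$ be the abscissa of convergence of the series for $\log Z(s)$.

\begin{prop}\label{beta}
The function $Z$ is meromorphic in $\re s>\frac13$, the representation $\rho$ is irreducible, and $\frac12\le\beta<1$. If $\beta>\frac12$, then $\zeta_K(\beta)=0$.
\end{prop}

\begin{proof}
By \eqref{logRS} we have $\beta\le1$, and $\beta\ge\frac12$ because $\gamma(v^2)\ge1$. Furthermore,
$$Z(s)=J(s)^{2dn^2}\prod_\sigma\frac{L^S(s,{}^\sigma\pi\times{}^\sigma\widetilde\pi)}{L^S(s,{}^\sigma\rho\otimes{}^\sigma\widetilde\rho)},\qquad
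J(s)=\zeta_F^S(2s)\exp\sum_{v\notin S}\ \sum_{j\ge3\text{ odd}}\frac2{jq_v^{js}}.$$
The function $J$ is meromorphic in $\re s>\frac13$, and so is $Z$. Also $J$ has no zero or pole in $\re s>\frac12$. By Lemma \ref{positive}, $Z$ is a Dirichlet series with nonnegative coefficients, and it has the same abscissa as its logarithm. By Landau's theorem, $Z$ has a pole at $\beta$.

At $s=1$ each numerator has a simple pole, and each denominator has a pole of order $\langle\chi,\chi\rangle$. So $Z$ vanishes there to order $d(\langle\chi,\chi\rangle-1)\ge0$. But $Z(s)\ge1$ for $s>1$. Hence $\langle\chi,\chi\rangle=1$. Since $Z$ is holomorphic at $1$, we have $\beta<1$.

Suppose that $\beta>\frac12$. The numerators and $J$ are holomorphic at $\beta$, so some $L(s,{}^\sigma\rho\otimes{}^\sigma\widetilde\rho)$ vanishes at $\beta$. This is an Artin $L$-function of ${\rm Gal}(K/F)$, since ${}^\sigma\rho$ is scalar wherever $\brho$ is. We conclude with Heilbronn's argument. For each cyclic subgroup of ${\rm Gal}(K/F)$, the function $\zeta_K$ is the product of the Hecke $L$-functions of the characters of that subgroup, and these are holomorphic at $\beta$. If $\zeta_K(\beta)\ne0$, none of them vanishes at $\beta$. By Artin's induction theorem, no Artin $L$-function of ${\rm Gal}(K/F)$ would then vanish at $\beta$.
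\end{proof}

Since $\rho$ is irreducible, so is $\brho$. For $0<\delta<1-\beta$, Lemma \ref{positive} gives
$$\#\{v\in X\ |\ q_v\le x\}\le x^{1-\delta}\log Z(1-\delta).$$
This proves part (1).

For part (2), it is enough to show that $\beta=\frac12$ for some choice of $S$, because Proposition \ref{match} then applies. In case (i) this is Proposition \ref{beta}. In case (ii), enlarge $S$ so that all ${}^\sigma\pi$ are tempered outside $S$. Then $X$ is empty by \eqref{large}, and the $\gamma(v^j)$ are bounded. So $\beta=\frac12$.

In case (iii), let $F'$ be the solvable extension of $F$ cut out by $\rho$, and fix $\sigma$. By cyclic base change \cite[Chapter 3, Theorem 4.2]{AC}, applied along a tower, there is an isobaric sum $\Pi=\boxplus_i\Pi_i$ of cuspidal representations over $F'$ with the following property. At almost every place $w|v$, of residue degree $f$, its Satake parameters are the $f$-th powers of those of ${}^\sigma\pi_v$. Enlarge $S$ to contain the exceptions. Since $\chi_\sigma(v^{fj})=n$, Lemma \ref{positive} gives
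$$\big|\log L^S(s,\Pi)-n\log\zeta^S_{F'}(s)\big|\le[F':F]\log Z(1)<\infty\qquad(s>1).$$
So $L^S(s,\Pi)$ has a pole of order $n$ at $s=1$. The factor $L^S(s,\Pi_i)$ is holomorphic there unless $\Pi_i$ is the trivial character, and then its pole is simple. Thus $\Pi$ is the sum of $n$ trivial characters, and almost all Satake parameters of ${}^\sigma\pi$ are roots of unity. We are therefore in case (ii). This completes the proof of Theorem \ref{one}. \qed

\section{Sharpness of the assumptions}\label{sharp}

Both examples use cyclic automorphic induction \cite[Chapter 3, \S6]{AC}: an irreducible Artin representation induced from a character of a cyclic extension comes from a cuspidal representation.

We first consider the density in Theorem \ref{many}. Let $H$ be the Heisenberg group over $\Z/n\Z$, of order $n^3$. It has an irreducible representation $\tau$ of dimension $n$, induced from a character of a normal subgroup with cyclic quotient, whose trace vanishes outside the center. The center has index $n^2$. (For the bound $1-1/n^2$ on the density of vanishing traces, see Serre \cite{Se2}.) Let $K_0$ be an imaginary quadratic field. Since every symmetric group is a Galois group over $K_0$, the group $H$ is a Galois group over some number field $F\supset K_0$. Let $\pi_\tau$ be the cuspidal representation attached to $\tau$. Let $\psi$ be an algebraic Hecke character of $K_0$ of infinity type $z\mapsto z/\bar z$, and put
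$$\pi=\pi_\tau\otimes(\psi\circ N_{F/K_0}).$$
The conjugates of $\psi$ are unitary Hecke characters, and those of $\tau$ are induced in the same way as $\tau$. So (G) holds. The $\ell$-adic characters attached to $\psi$ give condition (b). We have $a_v=0$ on a set of density $1-1/n^2$. But the central character of $\pi$ has infinite order, so $\pi$ corresponds to no Artin representation.

Next we consider the size of the prime in Theorem \ref{one}. Let $\ell$ be an odd prime and $n=\ell-1$. The Galois group of $\Q(\mu_\ell,2^{1/\ell})/\Q$ has an irreducible representation of dimension $n$ with integer traces, induced from a character over $\Q(\mu_\ell)$. The associated cuspidal representation satisfies (G) and (I) with $d=M=1$. The normal subgroup of order $\ell$ acts trivially on the semisimplified reduction modulo $\ell$, which is therefore a sum of characters. So part (1) of Theorem \ref{one} fails for $\ell=n+1$.

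\end{document}
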